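# The Excitation Gap of a Bose–Einstein Condensate in a Spherical Power Law Trap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the stability of a repulsive three-dimensional Bose–Einstein condensate in the trap $V=r^s/2$ through its Bogoliubov gap, without using the Thomas–Fermi approximation. For every $s>0$ and every coupling, we prove that the gap belongs to the dipole mode and to no other. We then prove that it is strictly increasing in the coupling for $s>2$ and strictly decreasing for $s<2$. An explicit function, increasing in $s$, bounds the gap from below when $s>2$ and from above when $s<2$. Thus $s=2$ is a sharp threshold, but with the opposite meaning to the one previously proposed: steeper traps have a larger gap than the harmonic trap at every coupling.

## 1 Introduction

The low energy behavior of a trapped condensate depends on the strength of the interaction and on the shape of the trap. Castellanos, Escamilla-Rivera and Reyes-Ibarra [1] examined the second dependence for spherical power law potentials. They wrote the stationary Gross–Pitaevskii equation as a dynamical system with a Thomas–Fermi constraint, and concluded that the condensate seems stable for $s\le2$ and becomes increasingly unstable for $s>2$.

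The evolution variable of that system is the radius, so its eigenvalues do not measure growth in time. In fact the ground state is the unique energy minimizer for every $s$ [2], and its stability follows by classical arguments [3]. The remaining question is how the margin of stability depends on the trap. That margin is the lowest Bogoliubov frequency, which also gives the spectral gap of the many-body Hamiltonian [4, 5].

Several facts about this frequency are known. In a harmonic trap the dipole frequency does not depend on the coupling, by Kohn's theorem [6]. Sum rules give upper bounds, and hydrodynamics describes the Thomas–Fermi limit [7]. A Gaussian ansatz predicts that repulsion enhances the dipole shift in a weakly anharmonic one-dimensional trap [8]. The crossover from ideal gas to sound has been measured and computed in a box [9].

For the *linear* Schrödinger equation, Baumgartner, Grosse and Martin [10] proved that the first radial excitation lies above the dipole level when $\Delta V>0$. Chaika et al. [11] recently observed this ordering numerically in the Bogoliubov spectra of self-gravitating condensates, and noted that a proof for the Bogoliubov equations is a separate problem. The gap conjectures of Bao and Ruan [12] concern a different quantity, the energies of nonlinear excited states. To our knowledge, neither the identity of the lowest mode nor its monotonicity in the coupling has been proved for an interacting condensate in an anharmonic trap.

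The paper is organized as follows. Section 2 sets up the problem and states the results. Section 3 identifies the lowest mode and computes its derivative in the coupling. Section 4 derives explicit bounds and applies them to the traps considered in [1]. Section 5 contains final comments. Standard regularity and decay facts are collected in Appendix A.

## 2 The trapping potential and the linearized Gross–Pitaevskii equation

We use oscillator units and absorb the coupling $\beta>0$ into the normalization:

$$
i\partial_t\psi=-\tfrac12\Delta\psi+V\psi+|\psi|^2\psi,\qquad \int_{\mathbb R^3}|\psi|^2=\beta. \tag{2.1}
$$

The potential $V(r)$ is smooth for $r>0$ and Hölder continuous on $[0,1]$, with $V(0)=0$. We assume that $V'>0$, that $rV'$ is nondecreasing, and that $V'$ is polynomially bounded at infinity. In particular $V\to\infty$ and $\Delta V>0$. Put

$$
\kappa(r)=V'(r)/r .
$$

We call the trap *harmonic* if $\kappa$ is constant. For nonconstant $\kappa$, we call it *steep* if $\kappa$ is nondecreasing and *shallow* if $\kappa$ is nonincreasing. The trap $r^s/2$ is steep for $s>2$ and shallow for $0<s<2$. Harmonic plus quartic traps are steep.

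Let $\phi>0$ be the ground state and $\mu$ its chemical potential. We write

$$
\rho=\phi^2,\qquad p=-\phi'/\phi,\qquad P=p/r,\qquad \sigma=r^2\rho,\qquad \langle g_1,g_2\rangle=\int_0^\infty \sigma g_1g_2\,dr .
$$

Linearizing $\psi=e^{-i\mu t}(\phi+u+iv)$ gives $u_t=L_-v$ and $v_t=-L_+u$, where

$$
L_-=-\tfrac12\Delta+V+\rho-\mu\ge0,\qquad L_+=L_-+2\rho>0 .
$$

The squared frequencies are the eigenvalues of $L_-^{1/2}L_+L_-^{1/2}$. Hence all frequencies are real, and only the phase mode has frequency zero. The smallest positive frequency is the *gap*.

For $u=\phi FY_{\ell m}\sin\omega t$ and $v=\phi fY_{\ell m}\cos\omega t$, the equations become

$$
\mathcal L_\ell f=\omega F,\qquad(\mathcal L_\ell+2\rho)F=\omega f,\qquad
\mathcal L_\ell g=-\frac{(\sigma g')'}{2\sigma}+\frac{\ell(\ell+1)}{2r^2}g. \tag{2.2}
$$

From now on $\mathcal L=\mathcal L_1$, and $(\omega,f,F)$ denotes the lowest solution with $\ell=1$, the *dipole mode*.

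**Theorem 1.** *If the trap is steep, harmonic or shallow, or if $V$ is convex, then for every $\beta>0$ the gap equals $\omega$. It is attained only by the three dipole modes $m=0,\pm1$.*

**Theorem 2.** *The gap is a $C^1$ function of $\beta>0$. It satisfies $d\omega/d\beta>0$ in a steep trap and $d\omega/d\beta<0$ in a shallow trap. In a harmonic trap it is constant.*

**Theorem 3.** *Let $V=r^s/2$, and define $R_*>0$ and $\Omega>0$ by*

$$
\frac{s}{s+2}R_*^{s+3}=R_*+\frac\beta5,\qquad \Omega^2=\frac{2s}{s+2}R_*^{s-2}. \tag{2.3}
$$

*Then $\Omega$ is strictly increasing in $s$, and*

$$
\omega\le\Omega<1\quad(0<s<2),\qquad \omega=\Omega=1\quad(s=2),\qquad \omega\ge\Omega>1\quad(s>2).
$$

A dot will denote $d/d\mu$ along the family of ground states. We put $\zeta=\dot\phi/\phi$ and $z=\zeta'$. Appendix A shows that $p,\zeta,f,F$ are positive for $r>0$ and that $\dot\beta>0$. It also shows that all boundary terms below vanish at $0$ and $\infty$.

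Direct computation gives

$$
\mathcal Lr=p,\qquad (\mathcal L_0g)'=(\mathcal L+p')g' . \tag{2.4}
$$

Differentiating the stationary equation in $r$ and in $\mu$ gives

$$
(\mathcal L+2\rho)p=V',\qquad(\mathcal L_0+2\rho)\zeta=1. \tag{2.5}
$$

The first of these equations can be written as

$$
(\rho p')'=\rho\,(4p\rho-2V'-2P'). \tag{2.6}
$$

In a harmonic trap, (2.4) and (2.5) give the positive solution $f=r$, $F=p/\sqrt\kappa$, with $\omega=\sqrt\kappa$. This is Kohn's mode.

## 3 Structure of the lowest mode

### 3.1 Shape of the dipole mode

The monotonicity properties we need follow from one observation.

**Lemma 1.** *Let $X\in C^1(0,\infty)$ vanish at $0$ and $\infty$, and let $X'=wG$ with $w>0$. If $G$ is nonincreasing on every interval where $X<0$, then $X\ge0$. If $G$ is nondecreasing on every interval where $X>0$, then $X\le0$.*

*Proof.* The function $X$ vanishes at both ends of any component of $\{X<0\}$. So on that component $G$ takes a negative value and later a positive one, which is excluded. For the second statement, replace $X$ by $-X$. ∎

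**Lemma 2.** *The functions $\zeta$, $f$ and $F$ are nondecreasing, and $z\not\equiv0$.*

*Proof.* Let $h=F/f$. Equations (2.5) and (2.2) give

$$
(\sigma z)'=2\sigma(2\rho\zeta-1), \tag{3.1}
$$

$$
(\sigma f^2h')'=2\sigma fF\,(2\rho+\omega h-\omega/h),\qquad (\sigma f')'=2\sigma f\,(r^{-2}-\omega h).
$$

Recall that $\rho$ is strictly decreasing. Where $z<0$, the product $\rho\zeta$ decreases, so Lemma 1 gives $z\ge0$. By (3.1), $z\equiv0$ would force $\rho$ to be constant.

Where $h'<0$, the function $2\rho+\omega h-\omega/h$ decreases, so $h'\ge0$. Then $r^{-2}-\omega h$ decreases everywhere, so $f'\ge0$. Finally, $F=hf$ is nondecreasing. ∎

Next we compare the mode with Kohn's. Ratios of eigenfunctions are used in a similar way for linear problems in [13]. Define

$$
a=\frac fr,\qquad b=\frac Fp,\qquad A(r)=-\int_r^\infty\rho a'\,dt,\qquad B(r)=-\int_r^\infty\rho b'\,dt .
$$

**Lemma 3.** *In a steep trap $a',b'\le0$, and hence $A,B\ge0$. In a shallow trap $a',b'\ge0$, and hence $A,B\le0$. In either case $a'$ and $b'$ have no common zero in $(0,\infty)$.*

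*Proof.* Let $X_1=r^4\rho a'$ and $X_2=\sigma p^2b'$. By (2.2), (2.4) and (2.5),

$$
X_1'=2r^3\rho p\,(a-\omega b),\qquad X_2'=2r^3\rho p\,(\kappa b-\omega a).
$$

The two weights coincide, so

$$
(\omega X_1+X_2)'=2\sigma rF\,(\kappa-\omega^2). \tag{3.2}
$$

The right side has integral zero. In a steep trap, the nondecreasing function $\kappa-\omega^2$ is therefore negative near $0$ and positive near $\infty$. It follows that $\omega X_1+X_2<0$ on $(0,\infty)$.

On an interval where $a'>0$ we then have $b'<0$, so $a-\omega b$ increases there. Lemma 1 gives $a'\le0$. On an interval where $b'>0$, the function $\kappa b-\omega a$ now increases, and Lemma 1 gives $b'\le0$. In a shallow trap all these inequalities are reversed. ∎

Put $C(r)=2\int_r^\infty\rho F\,dt$. Then

$$
B=\rho b-C,\qquad 2A=\omega C-\rho f'. \tag{3.3}
$$

In each equation both sides vanish at infinity and have the same derivative. For the second equation this uses $\mathcal Lf=-\frac12f''-a'+pf'=\omega F$. Consequently the function $\Gamma=f''+2a'=2(pf'-\omega F)$ satisfies

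$$
\rho\,\Gamma=-2p\,(2A+\omega B). \tag{3.4}
$$

### 3.2 Ordering of the modes: proof of Theorem 1

For $\ell\ge2$, let $(\omega_\ell,f_\ell,F_\ell)$ be the lowest solution of (2.2). It is positive by Appendix A. Pairing its equations with $f$ and $F$ gives

$$
(\omega_\ell-\omega)\big(\langle f,F_\ell\rangle+\langle F,f_\ell\rangle\big)=\frac{\ell(\ell+1)-2}{2}\big(\langle f,r^{-2}f_\ell\rangle+\langle F,r^{-2}F_\ell\rangle\big)>0 .
$$

The difficulty lies in the radial modes, which have no centrifugal barrier.

**Lemma 4.** *We have $p'+\rho/2\ge0$. If $V$ is convex, then $p'\ge0$.*

The second statement is the familiar log-concavity of the ground state.

*Proof.* For a constant $\theta$, equation (2.6) gives

$$
\big[\sigma(p'+\theta\rho)\big]'=2r\rho\,\big[\theta\rho+P+2(1-\theta)rp\rho-rV'\big]. \tag{3.5}
$$

For $\theta=\frac12$, the bracket on the right has derivative $P'+r\rho(p'-2p^2)-(rV')'$, which is negative where $p'<0$. For $\theta=0$, the right side equals $2\sigma(P/r+2p\rho-V')$. If $V$ is convex, the last factor decreases where $p'<0$. Lemma 1 applies in both cases. ∎

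Let $(\omega_0,f_0,F_0)$ solve (2.2) with $\ell=0$ and $\omega_0>0$. Then $\xi=f_0'$ is not identically zero. Define $\mathcal D\xi=-(\sigma\xi)'/(2\sigma)$, so that $\mathcal L_0f_0=\mathcal D\xi$. Differentiating $(\mathcal L_0+2\rho)\mathcal L_0f_0=\omega_0^2f_0$ with the help of (2.4), we obtain

$$
\mathcal H\xi=\omega_0^2\xi,\qquad \mathcal H\xi:=(\mathcal L+p')^2\xi+2(\rho\mathcal D\xi)' .
$$

The operator $\mathcal H$ is formally symmetric for $\langle\cdot,\cdot\rangle$. We will write $\mathcal H-\omega^2$ as a sum of nonnegative terms. Set $K=\mathcal L-\omega h$, so that $Kf=0$. For $g=f$ or $g=r$, set

$$
\mathcal E_g[w]\,\xi=-\frac1{\sigma g}\big[\sigma wg^2(\xi/g)'\big]' .
$$

This operator is symmetric and annihilates $g$. Its quadratic form is $\int\sigma wg^2[(\xi/g)']^2dr$.

**Lemma 5.** *For every constant $\theta$,*

$$
\mathcal H-\omega^2=K^2+\mathcal E_f\big[(1-\theta)\rho+\omega h\big]+\mathcal E_r[p'+\theta\rho]+Z_\theta, \tag{3.6}
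$$

*where $Z_\theta$ is the function given by*

$$
Z_\theta f=f\Delta V+2p\rho f'+\theta\rho\Gamma-4\theta p\rho\,(f'-a). \tag{3.7}
$$

*Proof.* Since $\mathcal L+p'=K+(p'+\omega h)$, the operator $\mathcal H-K^2$ has order two, with leading part $-(p'+\omega h+\rho)\partial_r^2$. The sum of the two $\mathcal E$ terms has the same leading part. The difference is a real symmetric differential operator of order at most one, so it is a multiplication operator. We identify it by applying it to $f$.

Using $\omega^2f=(\mathcal L+2\rho)\mathcal Lf$ and the product rule $\mathcal L(p'f)=p'\mathcal Lf+f\mathcal L_0p'-p''f'$, we find

$$
(\mathcal H-\omega^2)f=2p'\mathcal Lf-p''f'+f\big[\mathcal L_0p'+p'^2+2\rho p'-4p^2\rho\big]+2p\rho\,(f'+2a).
$$

Differentiating the first equation in (2.5) shows that the bracket equals $V''-2P'/r$. Also $2\mathcal Lf=-\Gamma+2pf'$. Hence

$$
(\mathcal H-\omega^2)f=-p'\Gamma-\frac{(\rho p')'}{\rho}f'+V''f-2P'a+2p\rho\,(f'+2a).
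$$

On the other hand,

$$
\mathcal E_r[w]f=-w\Gamma-\frac{(\rho w)'}{\rho}(f'-a).
$$

Subtracting this with $w=p'$ and using (2.6) leaves $f\Delta V+2p\rho f'$. Subtracting it again with $w=\theta\rho$ gives (3.7). ∎

Suppose first that $V$ is convex, which includes steep and harmonic traps. Take $\theta=0$. Both weights in (3.6) are nonnegative by Lemma 4, and $Z_0\ge\Delta V$ by Lemma 2.

If the trap is shallow, take $\theta=\frac12$. The weights are again nonnegative, and

$$
Z_{1/2}f=f\Delta V+2p\rho a+\tfrac12\rho\Gamma\ge f\Delta V
$$

by (3.4) and Lemma 3.

In both cases, pairing (3.6) with $\xi$ yields

$$
(\omega_0^2-\omega^2)\langle\xi,\xi\rangle\ge\langle\xi,\Delta V\,\xi\rangle>0 .
$$

Since $\omega$ is simple for each $m$, Theorem 1 follows. ∎

As a check, for $V=r^2/2$ the last inequality reads $\omega_0^2\ge1+3$. The ideal gas, with $\omega_0=2$, saturates it.

### 3.3 Dependence on the coupling: proof of Theorem 2

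We have $\dot L_-=2\rho\zeta-1$ and $\dot L_+=\dot L_-+4\rho\zeta$. First order perturbation theory gives

$$
2\dot\omega\langle f,F\rangle=\langle f,\dot L_-f\rangle+\langle F,\dot L_+F\rangle .
$$

By (3.1) and an integration by parts,

$$
\dot\omega\,\langle f,F\rangle=\int_0^\infty\sigma\Big[2\rho\zeta F^2-\tfrac12z\,(ff'+FF')\Big]dr. \tag{3.8}
$$

The two terms have opposite signs, and in a harmonic trap they cancel exactly. The next identity makes that cancellation explicit.

**Lemma 6.**

$$
\dot\omega\,\langle f,F\rangle=\int_0^\infty r^2\Big\{A\,zf+B\,p\Big[2\rho\zeta F+z\Big(F'+\frac Fr\Big)\Big]\Big\}dr. \tag{3.9}
$$

*Proof.* By (3.3), we may substitute $A=\frac12(\omega C-\rho f')$ and $pB=\rho F-pC$. The right side of (3.9) minus the right side of (3.8) is then

$$
\int_0^\infty\sigma z\Big(\frac32FF'+\frac{F^2}{r}\Big)dr+\int_0^\infty CT\,dr, \tag{3.10}
$$

where

$$
T=r^2\Big[\frac\omega2zf-2p\rho\zeta F-pz\Big(F'+\frac Fr\Big)\Big].
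$$

Differentiating the second equation in (2.5) gives $(\mathcal L+p'+2\rho)z=4p\rho\zeta$. Let $W=zF'-Fz'$. Using $(\mathcal L+2\rho)F=\omega f$, we obtain

$$
\omega zf-4p\rho\zeta F=z\mathcal LF-F\mathcal Lz-p'zF=-\frac{(r^2W)'}{2r^2}+pW-p'zF .
$$

Therefore $T$ is a total derivative:

$$
T=-\tfrac14(r^2W)'-\tfrac12(r^2pzF)' .
$$

Since $C'=-2\rho F$,

$$
\int_0^\infty CT\,dr=-\int_0^\infty\sigma\Big[\tfrac12zFF'-\tfrac12F^2z'+pzF^2\Big]dr .
$$

We integrate the term containing $z'$ by parts, using $\sigma'=2\sigma(1/r-p)$. The terms $pzF^2$ cancel, leaving $-\int\sigma z(\frac32FF'+F^2/r)\,dr$. Thus (3.10) vanishes. ∎

By Lemma 2, the coefficient of $A$ in (3.9) is nonnegative and not identically zero, and the coefficient of $B$ is positive. By Lemma 3, $A$ and $B$ are both nonnegative in a steep trap and both nonpositive in a shallow one.

The integral cannot vanish. Either $B\not\equiv0$, or $b'\equiv0$, and in the latter case Lemma 3 shows that $a'$, and hence $A$, vanishes nowhere. Since $\dot\beta>0$, Theorem 2 follows. ∎

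## 4 Explicit bounds and condensate fraction

Let $n=\rho/\beta$, and let a bar denote the average with respect to $n\,d^3x$. Integrating (3.2) gives

$$
\omega^2=\frac{\int\kappa F\,\sigma r\,dr}{\int F\,\sigma r\,dr}.
$$

Because $F$ is nondecreasing, Chebyshev's integral inequality for the measure $\sigma r\,dr$ gives

$$
\omega^2\ge\overline{V'}\big/\,\overline r\quad\text{(steep)},\qquad \omega^2\le\overline{V'}\big/\,\overline r\quad\text{(shallow)}. \tag{4.1}
$$

Integrating (3.5) with $\theta=1$ gives

$$
\overline{V'}=2\pi n(0)+\beta I,\qquad I=\int\frac{n^2}{|x|}\,d^3x. \tag{4.2}
$$

This is the interacting version of the classical formula for the wave function at the origin [14].

*Proof of Theorem 3.* Since $n$ is radially decreasing, it is an average of uniform densities on balls. Their radius $R$ has the probability law $-\frac{4\pi}3R^3n'(R)\,dR$. Let $M_k=(\mathbb E R^k)^{1/k}$, with $M_0$ the geometric mean. These means are nondecreasing in $k$, and

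$$
\overline{r^k}=\frac3{k+3}M_k^k\quad(k>-3),\qquad n(0)=\frac3{4\pi}M_{-3}^{-3}.
$$

Put $M=M_{s-1}$. Then $\overline{V'}=\frac{3s}{2(s+2)}M^{s-1}$ and $\overline r=\frac34M_1$. We have $M_1\le M$ for $s>2$ and $M_1\ge M$ for $s<2$. So (4.1) gives

$$
\omega^2\ge\frac{2s}{s+2}M^{s-2}\quad(s>2),\qquad\omega^2\le\frac{2s}{s+2}M^{s-2}\quad(s<2). \tag{4.3}
$$

It remains to show that $M\ge R_*$. For any $t>0$, the Cauchy–Schwarz inequality gives

$$
\overline{r^{-1}}\le\frac1t+\int n\Big(\frac1{|x|}-\frac1t\Big)_+d^3x\le\frac1t+t\sqrt{\frac{\pi I}3}.
$$

Optimizing in $t$ and using $\overline{r^{-1}}=\frac32M_{-1}^{-1}\ge\frac32M^{-1}$, we obtain $I\ge\frac{243}{256\pi}M^{-4}$. Also $2\pi n(0)\ge\frac32M^{-3}$. Inserting both bounds in (4.2),

$$
\frac s{s+2}M^{s+3}\ge M+\frac{81}{128\pi}\beta\ge M+\frac\beta5 .
$$

Hence $M\ge R_*$, and (4.3) gives the stated comparisons of $\omega$ with $\Omega$.

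Finally, (2.3) shows that $R_*>1$. For fixed $R>1$, the quantity $\frac s{s+2}R^{s+3}$ increases with $s$, so $R_*$ strictly decreases with $s$. Therefore

$$
\Omega^2=2R_*^{-4}+\tfrac25\beta R_*^{-5}
$$

strictly increases with $s$. By (2.3) it equals $1$ at $s=2$. ∎

As $\beta\to\infty$, $\Omega$ is asymptotically proportional to $\beta^{(s-2)/(2s+6)}$, the power expected from Thomas–Fermi scaling. For the traps examined in [1] we obtain the following.

- **Case $s=1$.** The gap decreases strictly to zero as $\beta$ grows, and $\omega^2\le\frac23\min\{3^{-1/3},(3\beta/5)^{-1/4}\}$.
- **Case $s=2$.** The gap equals $1$ for all $\beta$.
- **Case $s=3$.** The gap increases strictly to infinity, and $\omega^2\ge\frac65\max\{(5/3)^{1/5},(\beta/3)^{1/6}\}$.
- **Case $s=4$.** The gap increases strictly to infinity, and $\omega^2\ge\frac43\max\{(3/2)^{1/3},(3\beta/10)^{2/7}\}$.

Reference [1] interprets its instability as a loss of particles from the condensate. Within (2.1), a classical argument excludes such a loss. Let $E$ be the Gross–Pitaevskii energy. For $\int|\psi|^2=\beta$,

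$$
E(\psi)-E(\phi)=\int\psi^*L_-\psi+\frac12\int(|\psi|^2-\rho)^2\ge\lambda\|\psi_\perp\|_2^2 .
$$

Here $\psi_\perp$ is the component of $\psi$ orthogonal to $\phi$, and $\lambda>0$ is the second eigenvalue of $L_-$. So for any solution conserving mass and energy, the fraction outside $\phi$ never exceeds $[E(\psi(0))-E(\phi)]/(\lambda\beta)$, whatever the value of $s$.

## 5 Discussion

The exponent $s=2$ separates two behaviors exactly, at all couplings and for the whole cloud. Above it, repulsion raises the gap without bound. Below it, repulsion lowers the gap toward zero. In both cases the lowest excitation is the dipole mode. The mechanism is the monotonicity of $V'/r$, so Theorems 1 and 2 are not restricted to pure powers.

The results carry over to the many-body problem. Consider

$$
H_N=\sum_i\big(-\Delta_i+|x_i|^s\big)+\sum_{i<j}N^2w\big(N(x_i-x_j)\big),
$$

where $w\ge0$ is integrable, radial and compactly supported, with scattering length $a_s>0$. Nam and Triay [4, Theorem 1] proved that the low-lying excitation energies of $H_N$ converge as $N\to\infty$ to finite sums of the positive eigenvalues of an operator which, in our notation, is $2(L_-^{1/2}L_+L_-^{1/2})^{1/2}$ at $\beta=4\pi a_s$. The limiting spectral gap of $H_N$ is therefore $2\omega$. It is strictly increasing in the scattering length for $s>2$ and strictly decreasing for $s<2$.

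Some questions remain open. We have compared every exponent with $s=2$ and shown that the bound $\Omega$ increases with $s$, but we have not proved that $\omega$ itself is monotone in $s$. Our results also do not cover thermal depletion, anisotropic traps, or the self-gravitating model of [11].

## Appendix A: Background on the stationary and linearized equations

**Ground state.** For each $\beta$ the positive minimizer exists and is unique [2]. It is radial, and it is nonincreasing by rearrangement, so $p\ge0$. An interior zero of $p$ would be a minimum, contradicting $(\mathcal L+2\rho)p=V'>0$.

The maximum principle gives $\rho\le\mu$. The function $w=\sqrt\mu-\phi$ satisfies $-\frac12\Delta w+\phi(\sqrt\mu+\phi)w=V\phi$, so $w>0$. Hence $p'(0)=\frac23(\mu-\rho(0))>0$.

The operator $L_+$ is invertible, and the minimizer depends continuously on $\beta$ by compactness and uniqueness. The implicit function theorem in the energy space then gives a $C^1$ branch with $L_+\dot\phi=\phi$. Since $L_+^{-1}$ improves positivity, $\zeta>0$ and $\dot\beta=2\int\rho\zeta\,d^3x>0$.

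**Lowest modes.** In a sector $\ell\ge1$, both $L_\pm$ have compact, positivity improving inverses acting on radial profiles. By the Krein–Rutman theorem, the largest eigenvalue $\omega_\ell^{-2}$ of $L_-^{-1}L_+^{-1}$ in that sector is algebraically simple, and it is the only eigenvalue with a positive eigenfunction. Simplicity gives $C^1$ dependence on $\mu$.

**Behavior at the origin.** Schauder estimates show that $\phi$, $\dot\phi$ and the eigenfunctions are $C^2$ on $\mathbb R^3$. Thus $p,z,\xi,f,F$ are $C^1$ on $[0,\infty)$ and vanish at $0$. Hopf's lemma on a half-space gives $f'(0)>0$ and $F'(0)>0$.

Consequently $a,b,h,P$ and $ra',rb',rh',rP'$ are bounded near $0$. By (2.6), so is $rp''$. Moreover $K\xi=\omega_0F_0'-(p'+\omega h)\xi$ is $O(r)$, with bounded derivative. Each boundary term in the paper is a bounded function times a positive power of $r$, so it vanishes at $0$.

**Behavior at infinity.** The function $y=p-1/r$ solves $y'=y^2-U$, where $U=2(V+\rho-\mu)\to\infty$. For large $r$ the function $r\phi$ is convex and square integrable, so $y>0$. Then

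$$
\inf_{t\ge r}\sqrt{U(t)}\le y(r)\le1+\sup_{r\le t\le r+1}\sqrt{U(t)},
$$

since otherwise $y$ would change sign or blow up. Hence $p\to\infty$, the functions $p,p',p''$ are polynomially bounded, and $\rho$ decays faster than any exponential.

For any mode of frequency $\omega$, Kato's inequality gives $(\mathcal L_0-\omega)(|f|+|F|)\le0$. For large $r$ we also have $(\mathcal L_0-\omega)e^r>0$. The maximum principle on an exterior domain gives $f,F=O(e^r)$. Similarly, $\mathcal L_0\zeta\le1$ gives $\zeta=O(e^r)$.

Each of these functions $g$ satisfies $(\sigma g')'=O(\sigma e^r)$. The limit of $\sigma g'$ must be zero, since otherwise $g$ would grow faster than any exponential. So $g'=O(e^r)$, and the equations give $g''=O(e^{2r})$. Once Lemma 2 is proved, $1/f$ is bounded at infinity as well.

Each boundary term at infinity is therefore an exponentially bounded function times $\rho$ or a tail integral containing $\rho$, and so it vanishes.

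## References

1. E. Castellanos, C. Escamilla-Rivera, M. J. Reyes-Ibarra, arXiv:1703.10974.
2. E. H. Lieb, R. Seiringer, J. Yngvason, Phys. Rev. A **61**, 043602 (2000).
3. T. Cazenave, P.-L. Lions, Commun. Math. Phys. **85**, 549 (1982).
4. P. T. Nam, A. Triay, arXiv:2106.11949.
5. C. Brennecke, B. Schlein, S. Schraven, arXiv:2108.11129; P. Grech, R. Seiringer, arXiv:1205.5259.
6. W. Kohn, Phys. Rev. **123**, 1242 (1961); A. L. Fetter, D. Rokhsar, arXiv:cond-mat/9704234.
7. S. Stringari, Phys. Rev. Lett. **77**, 2360 (1996).
8. G.-Q. Li, L.-B. Fu, J.-K. Xue, X.-Z. Chen, J. Liu, arXiv:cond-mat/0607361.
9. S. J. Garratt et al., arXiv:1810.08195.
10. B. Baumgartner, H. Grosse, A. Martin, Phys. Lett. B **146**, 363 (1984).
11. A. Chaika, K. Korshynska, L. Salasnich, A. I. Yakimenko, arXiv:2612.02768.
12. W. Bao, X. Ruan, arXiv:1512.07123.
13. M. S. Ashbaugh, R. D. Benguria, Ann. of Math. **135**, 601 (1992); R. D. Benguria, H. Linde, Commun. Math. Phys. **267**, 741 (2006).
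14. C. Quigg, J. L. Rosner, Phys. Rep. **56**, 167 (1979).
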